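\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\cut}[2]{\langle #1\mid #2\rangle}
\newcommand{\red}{\mathrel{\rhd}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Put}{\mathrm{put}}
\newcommand{\Get}{\mathrm{get}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\stm}[2]{\par\vspace{.3cm}\noindent{\sc #1.}\quad{\it #2}\par\vspace{.2cm}}
\newcommand{\pf}{\noindent{\it Proof.}\quad}
\newcommand{\qed}{\hfill$\Box$\par\vspace{.2cm}}

\begin{document}

\title{\bf Identity of Classical Proofs\\ and the Recursion in Cut Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A derivation of classical logic may have many normal forms. The normalization criterion for identity of proofs may then require either that two derivations have a common normal form or that they have the same normal forms.

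This paper shows that both relations are undecidable, already in propositional logic with one letter and implication. The reason is that the usual steps of cut elimination, applied in any order, can perform recursion at every type. Every nonempty binary language generated by a higher-order grammar is exactly the set of normal forms of a finite derivation of one fixed sequent.

The normal forms are controlled by a compositional notion of generality, which extends the representation of generality by relations due to Do\v sen and Petri\'c. When unions and zero derivations are admitted, the generality of every derivation is exactly what is common to the generalities of its normal forms.
\end{abstract}

\section{Introduction}

General proof theory has two criteria for identity of proofs. By the {\it Normalization Conjecture} of Prawitz \cite{P71}, derivations are identified when they reduce to the same normal form. By the {\it Generality Conjecture}, which goes back to Lambek \cite{L68}, they are identified when their variables can be diversified in the same ways. Do\v sen and Petri\'c \cite{DP03} made the second criterion precise with a category {\it Gen} of equivalence relations. They represented it in the category {\it Rel} of relations between finite ordinals by collecting the admissible ways of colouring occurrences of variables. Where the two criteria agree, as in conjunctive logic, a finite graph decides whether two derivations normalize alike.

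The difficult case is classical logic (see \cite{D03}). Lafont's example \cite[Appendix B]{GLT89} shows that the equivalence relation generated by cut elimination identifies all derivations of a sequent. This leaves two nontrivial readings of the Normalization Conjecture: one may ask that two derivations have a {\it common} normal form, or that they have the {\it same} normal forms. We will prove that neither relation is decidable, and that the second is not recursively enumerable (Theorem 2). So no effective improvement of graphs, proof nets or matrices can characterize either of them.

This follows from a representation theorem. The normal derivations of
\[
(\ast)\qquad p,\;\; p\to p,\;\; p\to p\;\vdash\; p
\]
correspond to binary words, which record the order in which the two implications are applied. So every derivation of $(\ast)$ determines a language. We will show that every nonempty binary language defined in the simply typed lambda calculus with recursion and choice is obtained in this way (Theorem 1). This covers the context-free and the indexed languages. There is, for example, a propositional derivation whose normal forms are precisely the words $0^n1^n$.

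It has long been known that a cut with contraction on both sides can be reduced forever (see \cite{DJS97} and \cite{UB01}). What is new here is that this loop can be made to compute fixed points. The closest earlier result we know of is that of Baaz and Hetzl \cite{BH11}, who obtain a non-elementary number of significantly different normal forms in predicate logic. Cycles in derivations with cuts were studied by Carbone \cite{C00}. Xiao and Sun \cite{XS26} have recently proved that equality of infinite normal forms is undecidable when recursion is added to the typed lambda calculus. Our derivations have no rule of recursion, their normal forms are finite, and we do not use that result.

To exclude unwanted normal forms we extend the colourings of \cite{DP03} to implications, in the manner of intersection types \cite{BCD83}. This notion of generality also gives a positive result. Suppose unions and zero derivations are admitted, as in \cite{DP04} (cf.\ \cite{LS05} and \cite{FP06}). Then, for each finite set of colours, cuts can be eliminated without any change of generality (Theorem 3). Hence there is a nontrivial congruence on classical derivations that identifies all derivations with the same normal forms in this extended sense.

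Our undecidability results concern the local steps of cut elimination applied in an arbitrary order. For strongly normalizing restrictions, such as that of \cite{UB01}, there are finitely many normal forms and the corresponding questions are decidable by exhaustion. We do not settle whether it is decidable that a derivation reduces to a {\it given} normal form.

Sections 2 and 3 introduce the deductive system and generality. In Section 4 we construct the cut that performs recursion. Sections 5 and 6 contain the representation and undecidability theorems, and Section 7 deals with unions.

\section{The deductive system}

Formulae are built from one letter $p$ with $\to$. For each formula we have infinitely many {\it left names} $x,y,z,f,v,\ldots$ and {\it right names} $a,b,c,d,\ldots$ We code derivations of Gentzen's classical sequent system by terms, essentially as in \cite{UB01}:
\[
\begin{array}{lll}
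1_{x,a} & \mbox{axiom}, & x:A,\; a:A,\\[.05cm]
R_c(xb.M) & \mbox{right rule}, & x:A,\; b:B,\; c:A\to B,\\[.05cm]
L_z(a.M,\,y.N) & \mbox{left rule}, & z:A\to B,\; a:A,\; y:B,\\[.05cm]
\cut{a.M}{x.N} & \mbox{cut on } A, & a:A,\; x:A.
\end{array}
\]
The subscripted names are {\it principal}. Names before a dot are bound in the derivation that follows it, and are renamed whenever capture must be avoided. The free left names stand for premises of the end sequent and the free right names for its conclusions. A name that does not occur is introduced by weakening, and a name that occurs several times is contracted. So the notation forgets only the arrangement of the structural rules. We write $M[b/a]$ for $M$ with $b$ put for $a$.

The {\it cut steps} are the following:
\[
\begin{array}{ll}
({\rm id}) & \cut{a.1_{y,a}}{x.N}\red N[y/x],\qquad \cut{a.M}{x.1_{x,b}}\red M[b/a],\\[.15cm]
({\rm w}) & \cut{a.M}{x.N}\red M\quad\mbox{if $a$ is not free in $M$},\\
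 & \cut{a.M}{x.N}\red N\quad\mbox{if $x$ is not free in $N$},\\[.15cm]
({\rm c}) & \cut{a.M[a/a']}{x.N}\red\cut{a.\cut{a'.M}{x.N}}{x.N},\\
 & \cut{a.M}{x.N[x/x']}\red\cut{a.M}{x.\cut{a.M}{x'.N}},\\[.15cm]
(\beta) & \cut{c.R_c(xb.M)}{z.L_z(a.N,\,y.P)}\red\cut{a.N}{x.\cut{b.M}{y.P}}.
\end{array}
\]
In (c) both $a$ and $a'$ are free in $M$, respectively both $x$ and $x'$ in $N$. In $(\beta)$ the names $c$ and $z$ are not free in $M$, $N$ and $P$.

The last cut step is (perm). Suppose $a$ is not principal in the last rule of $M$, which may be a cut. Let $M'$ be a premise of this rule such that $a$ is not free in the other premise, if there is one. Then $\cut{a.M}{x.N}$ reduces to $M$ with $M'$ replaced by $\cut{a.M'}{x.N}$. The same applies symmetrically to $x$ and $N$.

Two {\it tidying steps} remove useless left rules and fix the order of the others:
\[
\begin{array}{ll}
({\rm t}1) & L_z(a.M,\,y.N)\red M\quad\mbox{if $a$ is not free in $M$},\\
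 & L_z(a.M,\,y.N)\red N\quad\mbox{if $y$ is not free in $N$},\\[.15cm]
({\rm t}2) & L_z(a.M,\,y.L_{z'}(a'.P,\,y'.Q))\red L_{z'}(a'.L_z(a.M,\,y.P),\,y'.Q),
\end{array}
\]
where in (t2) the name $y$ is neither $z'$ nor free in $Q$. Steps may be applied to any subderivation, and from now on $\red$ stands for zero or more steps. A derivation is {\it normal} when it has no cut and admits no tidying step.

We write $M\oplus N$ for a cut on $p$ in which neither bound name occurs, and call it a {\it union}. By (w) it reduces both to $M$ and to $N$; this is Lafont's example. Iterated unions are bracketed to the right. A {\it port} of a free name is a subderivation in whose last rule, or axiom, that name is principal.

\stm{Proposition 1}{The derivation $\cut{a.M}{x.N}$ reduces by cut steps to the result of replacing in $N$, innermost first, every port $H$ of $x$ by $\cut{a.M}{x.H}$. The same holds symmetrically for the ports of $a$ in $M$.}

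\pf If there is no port, apply (w). Otherwise use (c) to give each occurrence of $x$ a name and a cut of its own, and carry each of these cuts to its port by (perm). \qed

Fix left names $e:p$ and $h_0,h_1:p\to p$, and a right name $r:p$. These four names will never be bound. A {\it derivation of} $(\ast)$ is one with no other free names. Let $W=\{0,1\}^*$, and for $w\in W$ define
\[
N_\varepsilon^a=1_{e,a},\qquad N_{wi}^a=L_{h_i}(b.N_w^b,\;y.1_{y,a}),\qquad N_w=N_w^r.
\]

\stm{Proposition 2}{The normal derivations of $(\ast)$ are the derivations $N_w$. Every cut-free derivation of $(\ast)$ reduces to one of them.}

\pf Tidying terminates, since (t1) decreases size, while (t2) preserves size and decreases the sum of the sizes of the right premises of all left rules.

A cut-free derivation of $(\ast)$ consists of axioms on $p$ and of left rules for $h_0$ and $h_1$. If (t1) does not apply, then, by induction, every subderivation has exactly one free left name of formula $p$ and exactly one free right name. So (t2) applies whenever a right premise is not an axiom. If neither step applies, we have some $N_w$. These derivations are clearly normal. \qed

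\section{Generality of classical derivations}

Let $K$ be a set of {\it colours}. We define by induction a preordered set $(|A|,\sqsubseteq)$, and take $\GG(A)$ to be the set of its downward closed subsets. We put $|p|=K$, ordered by equality, and $|A\to B|=\GG(A)\times\GG(B)$, with
\[
(\alpha',\beta')\sqsubseteq(\alpha,\beta)\quad\mbox{iff}\quad \alpha'\supseteq\alpha\;\mbox{ and }\;\beta'\subseteq\beta.
\]
A member of $\GG(p)$ may be read as a conjunction of coloured copies of $p$, and a member of $\GG(A\to B)$ as a conjunction of diversified copies of $A\to B$. Downward closure is denoted by $\dn$.

An {\it assignment} $\gamma$ gives to each name of formula $A$ a member of $\GG(A)$. We define $\gamma\models M$, read as ``$\gamma$ is a {\it generalization} of $M$'', by the clauses
\[
\begin{array}{lll}
\gamma\models 1_{x,a} & \mbox{iff} & \gamma x\supseteq\gamma a,\\[.1cm]
\gamma\models R_c(xb.M) & \mbox{iff} & \gamma[x\mapsto\alpha,b\mapsto\beta]\models M\mbox{ for every }(\alpha,\beta)\in\gamma c,\\[.1cm]
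\gamma\models L_z(a.M,\,y.N) & \mbox{iff} & \gamma[a\mapsto\alpha]\models M\mbox{ and }\gamma[y\mapsto\beta]\models N\\
&&\qquad\mbox{for some }(\alpha,\beta)\in\gamma z,\\[.1cm]
\gamma\models\cut{a.M}{x.N} & \mbox{iff} & \gamma[a\mapsto\alpha]\models M\mbox{ and }\gamma[x\mapsto\alpha]\models N\mbox{ for some }\alpha.
\end{array}
\]
The last clause is composition of relations, as in the representation of \cite[Section 5]{DP03}. It implies that $\gamma\models M\oplus N$ iff $\gamma\models M$ and $\gamma\models N$.

The following facts are immediate by induction on $M$. Whether $\gamma\models M$ depends only on the values of the free names. We have $\gamma\models M[b/a]$ iff $\gamma[a\mapsto\gamma b]\models M$, and likewise for left names. Finally, $\gamma\models M$ is preserved when the values of left names are enlarged and those of right names are diminished. We call this {\it monotonicity}. It shows that in the clause for $R_c$ it is enough to check a set of pairs whose downward closure is $\gamma c$.

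\stm{Proposition 3}{If $\gamma\models M$ and $M\red M'$, then $\gamma\models M'$.}

\pf All four clauses are positive, so it is enough to consider one step at the root. For a cut step, let $\alpha$ be the value that witnesses the clause for the cut.

For the first (id) step we have $\gamma y\supseteq\alpha$, and for the second $\alpha\supseteq\gamma b$; we conclude by monotonicity. The case of (w) is trivial. For (c), the value $\alpha$ witnesses both new cuts. For (perm), it witnesses the moved cut, whatever values are given to the names bound by the rule that is passed.

For $(\beta)$, the left rule supplies a pair $(\alpha_1,\alpha_2)\in\alpha$ that suits $N$ and $P$. By the clause for the right rule this pair also suits $M$. So $\alpha_1$ and $\alpha_2$ witness the two new cuts.

For (t1) and (t2) we keep the pairs chosen for the remaining left rules. \qed

\section{Representing recursion by a cut}

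Fix a derivation $O$ of $(\ast)$, which will fill the premises we do not need. Let $B$ be any formula, and let the left names $f,v$ and the right names $a,b,d$ be distinct names of formula $B$. In this section $v$ and $d$ are only bound vacuously.

We regard a derivation as leading from $f$ to $b$, and write $P;Q$ for $\cut{b.P}{f.Q}$. Given a derivation $S$, we define {\it chains} as follows: $1_{f,b}$ is a chain of length 0, $S$ is a chain of length 1, and if $P$ and $Q$ are chains of lengths $i$ and $j$, then $P;Q$ is a chain of length $i+j$.

With new names $c,c',z,z'$ of formula $B\to B$, let
\[
\begin{array}{c}
T_{c,c'}(P)=R_c(fd.R_{c'}(vb.P)),\\[.1cm]
\Put_z(P)=L_z(b.P,\,v.O),\qquad \Get_z(P)=L_z(d.O,\,f.P).
\end{array}
\]
The derivation $T_{c,c'}(P)$ takes the antecedent of $c$ and delivers it, through $P$, to the consequent of $c'$. This is where several conclusions are essential. Let
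\[
\begin{array}{rcl}
X(c,c') & = & T_{c,c'}(1_{f,b})\oplus T_{c',c}(1_{f,b}),\\[.1cm]
Y(z,z') & = & \Get_z(\Put_{z'}(S))\oplus\Get_{z'}(\Put_z(S))\oplus\Put_z(O)\oplus\Get_z(1_{f,a}),\\[.1cm]
\Fix^a(S) & = & \cut{c.X(c,c)}{z.Y(z,z)}.
\end{array}
\]
So $\Fix^a(S)$ is a cut with contraction on both sides, and each side can be traversed in both directions.

\stm{Proposition 4}{For every $n$ there is a chain $P$ of length $2^n-1$ such that $\Fix^a(S)$ reduces by cut steps to $(O;P)[a/b]$.}

\pf Suppose $c\neq c''$, and that $c''$ and $z$ are not free in $P$ and $Q$. Then
\[
\begin{array}{ll}
{\rm (I)} & \cut{c''.T_{c,c''}(P)}{z.\Get_z(Q)}\red R_c(fd.\,P;Q),\\[.1cm]
{\rm (II)} & \cut{c''.T_{c'',c}(Q)}{z.\Put_z(P)}\red R_c(vb.\,P;Q).
\end{array}
\]
For (I) we apply (perm), then $(\beta)$, and erase $O$ by (w). For (II) we apply $(\beta)$, erase $O$ by (w), and then apply (perm).

Define $Z_0(c,c')=X(c,c')$ and
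\[
Z_{n+1}(c,c')=\cut{c''.Z_n(c',c'')}{z'.\cut{c''.Z_n(c,c'')}{z.Y(z,z')}}.
\]
One step (c) on the left, followed by one on the right of the inner cut, gives
\[
\begin{array}{rcl}
\cut{c.Z_n(c,c)}{z.Y(z,z)} & \red & \cut{c.\cut{c''.Z_n(c,c'')}{z.Y(z,z)}}{z.Y(z,z)}\\[.1cm]
 & \red & \cut{c.Z_{n+1}(c,c)}{z.Y(z,z)}.
\end{array}
\]
Hence $\Fix^a(S)$ reduces to all these derivations.

We claim that for $c\neq c'$ there are chains $P$ and $Q$ of length $2^n-1$ such that
\[
Z_n(c,c')\red T_{c,c'}(P)\qquad\mbox{and}\qquad Z_n(c,c')\red T_{c',c}(Q).
\]
For $n=0$ this holds by (w). Assume it for $n$, and consider $Z_{n+1}(c,c')$.

For the first reduction, reduce $Z_n(c,c'')$ to $T_{c,c''}(P)$, reduce $Z_n(c',c'')$ to $T_{c'',c'}(Q)$, and choose the first summand of $Y(z,z')$. By (I) and (perm) the inner cut reduces to $R_c(fd.\Put_{z'}(P;S))$. By (perm) and (II) the outer cut then reduces to $T_{c,c'}((P;S);Q)$.

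For the second, reduce $Z_n(c,c'')$ to $T_{c'',c}(Q)$, reduce $Z_n(c',c'')$ to $T_{c',c''}(P)$, and choose the second summand of $Y(z,z')$. By (perm) and (II) the inner cut reduces to $\Get_{z'}(R_c(vb.\,S;Q))$. By (I) and (perm) the outer cut then reduces to $T_{c',c}(P;(S;Q))$. Both new chains have length $2^{n+1}-1$, which proves the claim.

Now take $\cut{c.\cut{c''.Z_n(c,c'')}{z.Y(z,z)}}{z.Y(z,z)}$. Reduce $Z_n(c,c'')$ to $T_{c'',c}(Q)$, and choose the third summand in the inner copy of $Y$ and the fourth in the outer copy. By (II) we obtain
\[
\cut{c.R_c(vb.\,O;Q)}{z.\Get_z(1_{f,a})},
\]
which reduces to $(O;Q)[a/b]$ by $(\beta)$, (w) and (id). \qed

Note that in this proof no cut was permuted over another cut. The next proposition says that $\Fix^a(S)$ obeys a principle of induction.

\stm{Proposition 5}{Suppose $\gamma\models O$, $\gamma a=\alpha$ and $\gamma[f\mapsto\alpha,b\mapsto\alpha]\models S$. Then $\gamma\models\Fix^a(S)$.}

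\pf Give to $c$ and $z$ the value $\dn(\alpha,\alpha)$. In $X(c,c)$ it is enough to check the pair $(\alpha,\alpha)$ at each right rule, and then $1_{f,b}$ requires only $\alpha\supseteq\alpha$. In $Y(z,z)$ choose $(\alpha,\alpha)$ at every left rule for $z$. The premises that remain are $O$, $S$ and $1_{f,a}$, and these are covered by the assumptions. \qed

\section{Representing languages by derivations}

Consider the simply typed lambda terms whose types are our formulae and whose variables are the left names. We add a constant $\Omega$ of each type, a choice $s+s'$ between terms of type $p$, and recursion $\mu f.s$, where $f$ and $s$ are of the same type. A {\it program} is a term of type $p$ whose free variables are among $e,h_0,h_1$.

These terms have their standard meaning. Let $D_p$ be the lattice of subsets of $W$, and $D_{A\to B}$ the lattice of Scott-continuous functions from $D_A$ to $D_B$. The value $\sem{s}\rho$ in an environment $\rho$ is defined by reading $\Omega$ as the least element, $+$ as union and $\mu$ as the least fixed point. We always take $\rho e=\{\varepsilon\}$ and $(\rho h_i)(U)=\{wi\mid w\in U\}$.

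The {\it language} $L(t)$ of a program $t$ is its value. These are the languages of higher-order grammars (cf.\ \cite{Da82}). For example,
\[
L\big((\mu f.\lambda x.\,x+h_1(f(h_0x)))\,e\big)=\{0^n1^n\mid n\geq 0\}.
\]

Put $s^0=f$ and $s^{j+1}=s[s^j/f]$. Let $t^{(k)}$ be obtained from $t$ by replacing, innermost first, every subterm $\mu f.s$ by $s^k[\Omega/f]$. By continuity, the languages $L(t^{(k)})$ increase with $k$, and their union is $L(t)$. Each of them can be computed by normalizing $t^{(k)}$.

Let $t$ be a program with $L(t)\neq\emptyset$. We can therefore find a word $w_0\in L(t)$, and we take $N_{w_0}$ for $O$. For a term $s$ and a right name $a$ of its type we define the derivation $[s]^a$:
\[
\begin{array}{lll}
[x]^a=1_{x,a}, & & [\lambda x.s]^a=R_a(xb.[s]^b),\\[.1cm]
[\Omega]^a=O, & & [su]^a=\cut{c.[s]^c}{z.L_z(b.[u]^b,\;y.1_{y,a})},\\[.1cm]
[s+s']^a=[s]^a\oplus[s']^a, & & [\mu f.s]^a=\Fix^a([s]^b).
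\end{array}
\]
For pure lambda terms this translation, and the simulation of beta reduction below, are standard (see \cite{BLL05}).

\stm{Proposition 6}{If $w\in L(t)$, then $[t]^r$ reduces to $N_w$ by cut steps.}

\pf A variable $x$ other than $e,h_0,h_1$ occurs in $[s]^a$ only in axioms. So Proposition 1 and (id) give
\[
(\ast\ast)\qquad \cut{b.[u]^b}{x.[s]^a}\red[s[u/x]]^a.
\]
By $(\beta)$, (id) and $(\ast\ast)$ we have $[(\lambda x.s)u]^a\red[s[u/x]]^a$. Hence every beta reduction is simulated by cut steps.

For $S=[s]^b$, every chain of length $k$ reduces to $[s^k]^b$ by $(\ast\ast)$. Since $O=[\Omega]^b$, Proposition 4 and $(\ast\ast)$ give $[\mu f.s]^a\red[s^k[\Omega/f]]^a$ for $k=2^n-1$. By induction on terms, $[t]^r\red[t^{(k)}]^r$ for every such $k$. Choose $k$ so large that $w\in L(t^{(k)})$, and pass to the beta-normal form of $t^{(k)}$.

It remains to show that $[u]^a\red N_w^a$ when $u$ is a beta-normal program without $\mu$ and $w\in L(u)$. We use induction on $u$. It cannot have $\Omega$ at its head, since $L(u)\neq\emptyset$. If $u$ is $e$, there is nothing to prove. If $u$ is $u_1+u_2$, we choose by (w) a summand whose language contains $w$. If $u$ is $h_iu'$, then $w=w'i$ with $w'\in L(u')$. By (id), $[u]^a$ reduces to $L_{h_i}(b.[u']^b,\,y.1_{y,a})$, and we apply the induction hypothesis. \qed

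For the converse we take $W$ as the set of colours. With $U\in D_p$ and $F\in D_{A\to B}$ we associate members of $\GG(p)$ and $\GG(A\to B)$ by
\[
U^\sharp=W-U,\qquad F^\sharp=\dn\{(\xi^\sharp,(F\xi)^\sharp)\mid\xi\in D_A\}.
\]
By induction on types, $\xi\leq\xi'$ implies $\xi^\sharp\supseteq\xi'^\sharp$. Call $\gamma$ {\it standard} when $\gamma x=(\rho x)^\sharp$ for $x\in\{e,h_0,h_1\}$.

\stm{Proposition 7}{For a standard $\gamma$ we have $\gamma\models N_w^a$ iff $w\notin\gamma a$.}

\pf For $w=\varepsilon$ the condition on the left is $W-\{\varepsilon\}\supseteq\gamma a$. By the induction hypothesis, $\gamma\models N_{wi}^a$ iff there is a pair $(\alpha,\beta)\in\gamma h_i$ with $w\notin\alpha$ and $\beta\supseteq\gamma a$.

For such a pair there is a $U$ with $\alpha\supseteq W-U$ and $\beta\subseteq W-Ui$. Then $w\in U$, and so $wi\notin\gamma a$. Conversely, if $wi\notin\gamma a$, take the pair $(W-\{w\},W-\{wi\})$. \qed

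\stm{Proposition 8}{Let $\gamma$ be standard, with $w_0\notin\gamma r$. Suppose $\gamma x=(\rho x)^\sharp$ for every free variable $x$ of $s$, and $\gamma a=(\sem{s}\rho)^\sharp$. Then $\gamma\models[s]^a$.}

\pf By Proposition 7 we have $\gamma\models O$, which settles the case of $\Omega$. We proceed by induction on $s$. The case of a variable is trivial, and that of $+$ follows by monotonicity.

For $\lambda x.s'$ with value $F$, it is enough to check the pairs $(\xi^\sharp,(F\xi)^\sharp)$. These are covered by the induction hypothesis for $\rho[x\mapsto\xi]$.

For an application of a term with value $F$ to a term with value $\xi$, take $F^\sharp$ for the cut and $(\xi^\sharp,(F\xi)^\sharp)$ for the left rule.

For $\mu f.s'$ with value $\xi$ we have $\sem{s'}\rho[f\mapsto\xi]=\xi$. So the induction hypothesis gives the assumption of Proposition 5 with $\alpha=\xi^\sharp$. \qed

\stm{Theorem 1}{From every program $t$ with $L(t)\neq\emptyset$ one can compute a derivation of $(\ast)$ whose normal forms are exactly the derivations $N_w$ with $w\in L(t)$. Each of them is reached by cut steps alone.}

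\pf Take $[t]^r$. One inclusion is Proposition 6. For the other, let $\gamma$ be standard with $\gamma r=W-L(t)$. Then $\gamma\models[t]^r$ by Proposition 8. A normal form of $[t]^r$ is some $N_w$ by Proposition 2, and $\gamma\models N_w$ by Proposition 3. So $w\in L(t)$ by Proposition 7. \qed

\section{Undecidability of identity of proofs}

We use two classical facts about context-free grammars. It is $\Sigma^0_1$-complete whether two grammars generate a common word, and it is $\Pi^0_1$-complete whether a grammar generates all words (see the reductions in \cite[Section 8.6]{HU79}). By coding letters as blocks, both facts hold for the alphabet $\{0,1\}$. Since emptiness is decidable, they also hold for grammars with nonempty languages.

\stm{Theorem 2}{For derivations of $(\ast)$ the following holds.

{\rm (a)} Having a common normal form is $\Sigma^0_1$-complete. So is having a common cut-free reduct by cut steps alone.

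{\rm (b)} Having the same normal forms is $\Pi^0_1$-hard, even when one of the two derivations is fixed.

This remains true when all cuts are on $p$, $p\to p$ and $(p\to p)\to(p\to p)$.}

\pf A context-free language is a component of the least solution of a finite system of equations built with union and concatenation. By eliminating the unknowns one at a time, we obtain for it an expression built from $\emptyset$, $\varepsilon$, letters and variables by union, concatenation and least fixed points.

Translate such an expression $E$ into a term $\hat E$ of type $p\to p$. Variables stay variables, $\emptyset$ becomes $\Omega$, $\varepsilon$ becomes $\lambda x.x$, and the letter $i$ becomes $h_i$. The expressions $E\cup E'$, $EE'$ and $\mu f.E$ become
\[
\lambda x.\,\hat Ex+\hat E'x,\qquad \lambda x.\,\hat E'(\hat Ex),\qquad \mu f.\hat E.
\]
By induction, if $E$ denotes the language $L$, then $\hat E$ denotes the function $U\mapsto UL$. So $L(\hat Ee)=L$, and $[\hat Ee]^r$ has cuts only on the three formulae listed.

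By Theorem 1, two such derivations have a common normal form iff their languages intersect. In that case they have a common cut-free reduct by cut steps. Conversely, such a reduct yields a common normal form by Proposition 2. Both relations are clearly recursively enumerable, which proves (a).

The two derivations have the same normal forms iff their languages are equal. Taking $W$ for one of the languages proves (b). \qed

\stm{Corollary}{No computable assignment of arrows of {\rm Gen} or {\rm Rel}, or of any other objects with decidable equality, identifies exactly the derivations with the same normal forms. No recursively axiomatized theory does so either. The size of the least common normal form of two derivations, when there is one, has no computable bound in terms of their sizes.}

\pf The first two assertions follow from (b). A computable bound would let us decide whether two context-free languages intersect, by testing finitely many words. \qed

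\section{Connection with unions of proofs}

Proposition 3 says that reduction never loses a generalization. It may add new ones, as when $M\oplus N$ reduces to $M$. We will now show that this can be avoided if unions are kept, and are treated as joins in a semilattice with zero.

We add a derivation $0$, with $\gamma\models 0$ for every $\gamma$. Like the zero arrows of \cite{DP04}, it is an empty union and carries no claim of provability. Let $m_{z,x,b}$ be the {\it modus ponens} $L_z(a.1_{x,a},\,y.1_{y,b})$. Since $\gamma z$ is downward closed,
\[
\gamma\models m_{z,x,b}\quad\mbox{iff}\quad(\gamma x,\gamma b)\in\gamma z.
\]
In this section $\red$ also includes the steps
\[
\begin{array}{ll}
({\rm u}) & M\red M\oplus M,\qquad M\red 0,\\[.1cm]
({\rm e}) & L_z(a.M,\,y.N)\red\cut{a.M}{x.\cut{b.m_{z,x,b}}{y.N}}.
\end{array}
\]
The last step is the categorial definition of the left rule, and its two sides have the same generalizations. Proposition 3 continues to hold.

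A cut is {\it proper} when at least one of its two bound names occurs. An {\it extended normal form} of $M$ is a reduct of $M$ without proper cuts.

Fix a finite set of colours and a formula $A$. Call a derivation {\it prepared} when all its proper cuts are on formulae shorter than $A$, and every left rule in it with principal formula $A$ is a modus ponens. We say that $M$ {\it fails} under $\gamma$ when $\gamma\not\models M$. For $\pi\in|A|$ let $\overline\pi=\{\pi'\mid\pi\not\sqsubseteq\pi'\}$. This is the largest member of $\GG(A)$ that omits $\pi$.

\stm{Proposition 9}{Let $P$ and $Q$ be prepared, and let $\pi\in|A|$. If $P$ fails under $\gamma[c\mapsto\dn\pi]$ and $Q$ fails under $\gamma[z\mapsto\overline\pi]$, then $\cut{c.P}{z.Q}$ reduces to a prepared derivation that fails under $\gamma$.}

\pf Move the cut to the ports of $c$ by Proposition 1. We remove the resulting cuts innermost first. Since the clauses for $\models$ are positive, it is enough to show that a port that fails is replaced by a derivation that fails. This is to be shown for every assignment $\delta$ that agrees with $\gamma$ on the free names of the cut and has $\delta c=\dn\pi$.

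A port $1_{x,c}$ is replaced by $Q[x/z]$, using (id). If the port fails, then $\pi\notin\delta x$, and so $\delta x\subseteq\overline\pi$. Then $Q[x/z]$ fails by monotonicity.

Consider a port $H=R_c(xb.P')$ whose inner ports have already been replaced. If the original port fails, so does $H$. By monotonicity, $P'$ then fails when $(x,b)$ has the value $\pi$ or any value above $\pi$. Move $\cut{c.H}{z.Q}$ to the ports of $z$ in $Q$, and let $z$ have the value $\overline\pi$. These ports are of two kinds.

A port $1_{z,a}$ is replaced by $H[a/c]$, using (id). If the port fails, then the value of $a$ contains $\pi$, and so $H[a/c]$ fails.

A port $m_{z,x',b'}$ is replaced by $P'[x'/x,b'/b]$, using $(\beta)$ and (id). If the port fails, then the value of $(x',b')$ is above or equal to $\pi$, and so the replacement fails.

As $Q$ fails, the derivation that replaces $H$ fails whenever $H$ does. All copies of the cut have disappeared, and the result is prepared. \qed

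Proposition 9 deals with one point of $|A|$. To deal with all of them we unfold the cut into a decision tree.

\stm{Proposition 10}{Let $P$ and $Q$ be prepared. If the cut $\cut{c.P}{z.Q}$ on $A$ fails under $\gamma$, then it reduces to a prepared derivation that fails under $\gamma$.}

\pf For a list $C$ of right names of formula $A$, let $P_C$ be obtained by replacing, innermost first, every port of $c$ by the union of its copies with the members of $C$ as principal names. The empty union is $0$. Define $Q_Z$ in the same way for a list $Z$ of left names. These derivations are prepared. The clauses for axioms, right rules and modus ponens give
\[
\begin{array}{lll}
\delta\models P_C & \mbox{iff} & \delta[c\mapsto\bigcup_{c'\in C}\delta c']\models P,\\[.1cm]
\delta\models Q_Z & \mbox{iff} & \delta[z\mapsto\bigcap_{z'\in Z}\delta z']\models Q,
\end{array}
\]
where the empty intersection is $|A|$.

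Let $E(C,Z)=\cut{c.P_{Cc}}{z.Q_{Zz}}$. By discarding summands, or reducing them to $0$, and then applying (w), we obtain
\[
{\rm (III)}\qquad E(C,Z)\red P_C,\qquad E(C,Z)\red Q_Z.
\]
If $z$ is not free in $Q$, or $c$ is not free in $P$, then (III) with empty lists proves the proposition: consider the value $\emptyset$, respectively $|A|$, for the cut. So suppose both names occur. By (u) and (c), first on the left and then on the right,
\[
\begin{array}{rcl}
E(C,Z) & \red & \cut{c'.E(Cc',Z)}{z.Q_{Zz}}\\[.1cm]
 & \red & \cut{c'.E(Cc',Z)}{z'.\cut{c'.E(Cc',Z)}{z.Q_{Zz'z}}}.
\end{array}
\]
Reducing the second copy of $E(Cc',Z)$ to $P_{Cc'}$ by (III), we get
\[
{\rm (IV)}\qquad E(C,Z)\red\cut{c'.E(Cc',Z)}{z'.E(C,Zz')}.
\]

Let $|A|=\{\pi_1,\ldots,\pi_n\}$. Take new names $c_i$ and $z_i$, and put $\gamma c_i=\dn\pi_i$ and $\gamma z_i=\overline{\pi_i}$. For $I\subseteq\{1,\ldots,j\}$, let $C$ list the $c_i$ with $i\in I$, and let $Z$ list the $z_i$ with $i\leq j$ and $i\notin I$. We show by downward induction on $j$ that $E(C,Z)$ reduces to a prepared derivation that fails under $\gamma$. The case $j=0$ is the proposition.

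For $j=n$, put $\alpha=\bigcup_{i\in I}\dn\pi_i$. Since the original cut fails, either $P$ fails with $\alpha$ for $c$, or $Q$ fails with $\alpha$ for $z$. In the first case $P_C$ fails. In the second case $Q_Z$ fails by monotonicity, because $\bigcap_{i\notin I}\overline{\pi_i}\subseteq\alpha$. We conclude by (III).

For $j<n$, apply (IV) with $c_{j+1}$ and $z_{j+1}$. Then use the induction hypothesis on both sides, and Proposition 9 with $\pi_{j+1}$. \qed

\stm{Theorem 3}{For every finite set of colours, every derivation has an extended normal form with exactly the same generalizations. Hence $\gamma\models M$ iff $\gamma\models N$ for every extended normal form $N$ of $M$.}

\pf Choose a proper cut $M'$ in $M$ whose formula $A$ is of maximal length, and which has no other proper cut of that length inside it. Prepare its two premises by (e), which does not change its generalizations.

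There are finitely many assignments to the free names of $M'$. For each one under which $M'$ fails, Proposition 10 gives a prepared reduct that fails under it. By (u), $M'$ reduces to the union of these reducts. By Proposition 3 this union has exactly the generalizations of $M'$.

Putting it in the place of $M'$ leaves the generalizations of $M$ unchanged, and decreases the number of proper cuts of maximal length. The first assertion follows by induction on that length and that number. The second follows from the first and Proposition 3. \qed

Say that two derivations have the {\it same generality} when they have the same generalizations for every finite set of colours.

\stm{Corollary}{Sameness of generality is a congruence. It identifies any two derivations that have the same extended normal forms, and it distinguishes all the derivations $N_w$.}

\pf It is a congruence by the form of the clauses for $\models$, and the second assertion follows from Theorem 3. For $w=i_1\ldots i_n$ take the colours $0,\ldots,n$, and let
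\[
\gamma e=\{0\},\qquad \gamma r=\{n\},\qquad \gamma h_i=\dn\{(\{j-1\},\{j\})\mid i_j=i\}.
\]
Following the required colours from $r$ back to $e$, we see that $\gamma\models N_{w'}$ iff $w'=w$. \qed

So a derivation cannot be identified with each of its normal forms, but in the presence of unions it can be identified, without collapse, with every derivation that has the same extended normal forms.

\end{document}
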